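\documentclass[a4paper,twoside,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title[The remainder in the expansion of the Lommel function]{A moment proof of the remainder formula and error bounds for the large-argument expansion of the Lommel function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nemes expressed the remainder in the large-$z$ expansion of the Lommel function $S_{\mu,\nu}(z)$ as an integral of Dingle's basic terminant, and deduced error bounds for the function and its derivative. We give a simpler proof of these results for their full range of parameters. The terminant and the remainder divided by the first omitted term belong to the same two-parameter family of functions. One member of this family is an integral of dilates of another as soon as this is true of their asymptotic series, term by term. The termwise statement is Gauss's hypergeometric sum.
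\end{abstract}
\maketitle

\section{Introduction and main results}\label{section1}

For complex $\mu$ and $\nu$, the Lommel function $S_{\mu,\nu}(z)$ is the solution of
\begin{equation}\label{lommel}
z^2w''(z)+zw'(z)+(z^2-\nu^2)w(z)=z^{\mu+1},\qquad |\arg z|<\pi,
\end{equation}
that behaves like $z^{\mu-1}$ at infinity. Its classical asymptotic expansion \cite[\S 10.75]{Watson} is
\begin{equation}\label{expansion}
S_{\mu,\nu}(z)\sim z^{\mu-1}\sum_{n=0}^\infty(-1)^n\frac{a_n(-\mu,\nu)}{z^{2n}},\qquad
a_n(-\mu,\nu)=4^n\Big(\frac{1-\mu+\nu}{2}\Big)_n\Big(\frac{1-\mu-\nu}{2}\Big)_n,
\end{equation}
as $z\to\infty$ in any closed subsector of $|\arg z|<\pi$. Here $(w)_n=w(w+1)\cdots(w+n-1)$. The differentiated series has the coefficients $b_n(-\mu,\nu)=-(2n+1-\mu)a_n(-\mu,\nu)$. For an integer $N\ge0$, we introduce the remainders by
\begin{align*}
S_{\mu,\nu}(z)&=z^{\mu-1}\bigg(\sum_{n=0}^{N-1}(-1)^n\frac{a_n(-\mu,\nu)}{z^{2n}}+R_N^{(S)}(z,\mu,\nu)\bigg),\\
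S'_{\mu,\nu}(z)&=z^{\mu-2}\bigg(\sum_{n=0}^{N-1}(-1)^n\frac{b_n(-\mu,\nu)}{z^{2n}}+R_N^{(S')}(z,\mu,\nu)\bigg).
\end{align*}

Nemes \cite{Nemes}, building on his papers \cite{Nemes1,Nemes2}, found representations and bounds for these remainders by way of two integral transforms involving the modified Bessel function $K_\nu$. Our purpose is to obtain them directly from the differential equation \eqref{lommel}. The three theorems below are his, and the contribution of this paper is their proof.

The statements involve Dingle's basic terminant \cite{Dingle}, normalized as in \cite{Nemes}:
\begin{equation}\label{terminant}
\Pi_p(z)=\frac{z^p}{2}\big(y_+(z)+y_-(z)\big),\qquad
y_\pm(z)=e^{\pm\frac{\pi}{2}ip}e^{\pm iz}\,\Gamma\big(1-p,ze^{\pm\frac{\pi}{2}i}\big).
\end{equation}
A standard integral for the incomplete gamma function \cite[eq.~8.6.4]{NIST} gives
\begin{equation}\label{terminantint}
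\Pi_p(z)=\frac{1}{\Gamma(p)}\int_0^{+\infty}\frac{t^{p-1}e^{-t}}{1+(t/z)^2}\,dt,\qquad \Re(p)>0,\quad |\arg z|<\tfrac{\pi}{2}.
\end{equation}
We write $B$ for the beta function and ${\bf F}$ for the regularized hypergeometric function, that is, for the principal branch of
\[
{\bf F}(a,b;c;w)=\sum_{k=0}^\infty\frac{(a)_k(b)_k}{k!\,\Gamma(c+k)}w^k .
\]
When $N$, $\mu$ and $\nu$ are given, we put
\begin{equation}\label{alphabeta}
\alpha=N+\frac{1-\mu+\nu}{2},\qquad \beta=N+\frac{1-\mu-\nu}{2}.
\end{equation}
The recurring hypothesis $\Re(\mu)+|\Re(\nu)|<2N+1$ says that $\alpha$ and $\beta$ have positive real parts.

The main theorem combines \cite[Theorems 1.1 and 1.2]{Nemes}.

\begin{theorem}\label{thm1}
Suppose that $N\geq0$ is an integer and that $\mu,\nu\in\mathbb C$ satisfy $\Re(\mu)+|\Re(\nu)|<2N+1$. Let $\Re(\lambda)>0$ or $\lambda=0$, and assume that $p=2N-\mu+\lambda+\frac12$ has positive real part. Then, for $|\arg z|<\pi$,
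\begin{equation}\label{main}
\begin{split}
R_N^{(S)}(z,\mu,\nu)=\;&(-1)^N\frac{2^{\mu+\frac12}\pi^{\frac12}\Gamma(p)}{\Gamma\big(\frac{1-\mu+\nu}{2}\big)\Gamma\big(\frac{1-\mu-\nu}{2}\big)}\frac{1}{z^{2N}}\\
&\times\bigg(\epsilon_\lambda\Pi_p(z)+\int_0^{+\infty}\frac{t^{\lambda-1}}{(1+t)^p}\,{\bf F}\Big(\frac12+\nu,\frac12-\nu;\lambda;-\frac t2\Big)\Pi_p(z(1+t))\,dt\bigg),
\end{split}
\end{equation}
where $\epsilon_0=1$ and $\epsilon_\lambda=0$ for $\lambda\ne0$. The integral converges absolutely.
\end{theorem}

As noted in \cite{Nemes}, Dingle \cite[p.~442]{Dingle} had obtained the case $\lambda=\frac12-\nu$ formally. The next theorem collects the bounds for real orders \cite[Theorems 1.4 and 1.5]{Nemes}. Its last assertion, in the case of $R_N^{(S)}$, goes back to \cite{Nemes1}.

\begin{theorem}\label{thm2}
Suppose that $N\geq0$ is an integer and that $\mu,\nu,\lambda\in\mathbb R$ satisfy $\mu+|\nu|<2N+1$ and $\lambda\ge\max(0,\frac12-|\nu|)$. Then, for $|\arg z|<\pi$,
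\begin{align}
\big|R_N^{(S)}(z,\mu,\nu)\big|&\le\frac{|a_N(-\mu,\nu)|}{|z|^{2N}}\sup_{r\ge1}\big|\Pi_{2N-\mu+\lambda+\frac12}(zr)\big|,\label{real1}\\
\big|R_N^{(S')}(z,\mu,\nu)\big|&\le\frac{|b_N(-\mu,\nu)|}{|z|^{2N}}\sup_{r\ge1}\big|\Pi_{2N-\mu+\frac32}(zr)\big|.\label{real2}
\end{align}
For $z>0$, each remainder equals its first omitted term, $(-1)^Na_N(-\mu,\nu)z^{-2N}$ or $(-1)^Nb_N(-\mu,\nu)z^{-2N}$, multiplied by a number in $(0,1)$.
\end{theorem}

For complex orders we have \cite[Theorem 1.6]{Nemes}, which we write in terms of the beta function. Formula \eqref{constants} below converts the constants to their original form.

\begin{theorem}\label{thm3}
Suppose that $N\geq0$ is an integer and that $\mu,\nu\in\mathbb C$ satisfy $\Re(\mu)+|\Re(\nu)|<2N+1$. Then, for $|\arg z|<\pi$,
\begin{align}
\big|R_N^{(S)}(z,\mu,\nu)\big|&\le\frac{B(\Re(\alpha),\Re(\beta))}{|B(\alpha,\beta)|}\frac{|a_N(-\mu,\nu)|}{|z|^{2N}}\sup_{r\ge1}\big|\Pi_{2N-\mu+1}(zr)\big|,\label{complex1}\\
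\big|R_N^{(S')}(z,\mu,\nu)\big|&\le\frac{B(\Re(\alpha),\Re(\beta))}{|B(\alpha,\beta)|}\frac{|b_N(-\mu,\nu)|}{|z|^{2N}}\sup_{r\ge1}\big|\Pi_{2N-\mu+2}(zr)\big|.\label{complex2}
\end{align}
\end{theorem}

Two ingredients of our proof have close precedents. The first is the method of transmutation, in which an integral formula is proved by showing that an integral operator intertwines two differential equations; see Koornwinder \cite{Koornwinder} for the hypergeometric case and its history. We check the intertwining relation on monomials only, so no boundary terms arise. The second is the measure in Lemma \ref{lemma3}. It was used to represent the convergent series ${}_3F_2$ by Karp and Sitnik \cite[Lemma 2]{KS}. The case with an atom is due to Karp and Prilepkina \cite[\S2]{KP}, who also point out that Gauss's sum verifies it. Lemma \ref{lemma2} is what allows us to apply this measure to the divergent series \eqref{expansion}.

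Theorem \ref{thm1} is proved in Section \ref{section2}, and Theorems \ref{thm2} and \ref{thm3} in Section \ref{section3}. Section \ref{section4} compares the argument with the original one.

\section{Proof of the representation for the remainder term}\label{section2}

Let $\vartheta=z\frac{d}{dz}$. For arbitrary complex $\alpha$ and $\beta$, define
\[
L_{\alpha,\beta}=(\vartheta-2\alpha)(\vartheta-2\beta),\qquad T_{\alpha,\beta}(z)=z^{\alpha+\beta}S_{1-\alpha-\beta,\,\alpha-\beta}(z).
\]
In this notation \eqref{expansion} reads
\begin{equation}\label{Texp}
T_{\alpha,\beta}(z)\sim\sum_{n=0}^\infty(\alpha)_n(\beta)_n\Big(-\frac{4}{z^2}\Big)^n,
\end{equation}
and, by \eqref{lommel}, $U=T_{\alpha,\beta}$ solves the problem
\begin{equation}\label{ode}
L_{\alpha,\beta}U=z^2(1-U),\qquad U(z)\to1\ \text{ as $z\to\infty$ along each ray in }|\arg z|<\pi.
\end{equation}
There is no other solution. Indeed, two solutions differ by $z^{\alpha+\beta}$ times a linear combination of the two Hankel functions, and a non-zero combination grows exponentially on at least one of the rays $\arg z=\pm\frac\pi2$. In particular, $T_{\alpha,\beta}=T_{\beta,\alpha}$.

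The first lemma places both the remainder and the terminant in this family.

\begin{lemma}\label{lemma1}
With $\alpha$ and $\beta$ as in \eqref{alphabeta}, and for every complex $p$,
\begin{equation}\label{family}
R_N^{(S)}(z,\mu,\nu)=(-1)^N\frac{a_N(-\mu,\nu)}{z^{2N}}T_{\alpha,\beta}(z),\qquad \Pi_p(z)=T_{\frac p2,\frac{p+1}{2}}(z).
\end{equation}
\end{lemma}

\begin{proof}
For any $\alpha$ and $\beta$, the function $U=1-4\alpha\beta z^{-2}T_{\alpha+1,\beta+1}$ satisfies
\[
L_{\alpha,\beta}U=4\alpha\beta\big(1-z^{-2}L_{\alpha+1,\beta+1}T_{\alpha+1,\beta+1}\big)=4\alpha\beta\, T_{\alpha+1,\beta+1}=z^2(1-U),
\]
so $U=T_{\alpha,\beta}$. Applying this classical recurrence $N$ times to $z^{1-\mu}S_{\mu,\nu}=T_{\alpha-N,\beta-N}$ gives the first formula.

The functions in \eqref{terminant} satisfy $y_\pm'=\pm i(y_\pm-z^{-p})$. Hence their mean $y=z^{-p}\Pi_p$ satisfies $y''+y=z^{-p}$, that is, $(\vartheta-p)(\vartheta-p-1)\Pi_p=z^2(1-\Pi_p)$. Also $\Pi_p(z)\to1$, because $\Gamma(1-p,w)\sim w^{-p}e^{-w}$ along each ray in $|\arg w|<\frac{3\pi}{2}$ \cite[\S8.11(i)]{NIST}. Uniqueness gives the second formula.
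\end{proof}

The second lemma says that an integral relation between two of the series \eqref{Texp} also holds between the functions. Integrals with respect to a measure are taken over $[1,+\infty)$, the endpoint included.

\begin{lemma}\label{lemma2}
Let $\alpha$, $\beta$, $\gamma$ and $\delta$ have positive real parts, and let $m$ be a complex Borel measure of finite total variation on $[1,+\infty)$ such that
\begin{equation}\label{moments}
m_n:=\int r^{-2n}\,dm(r)=\frac{(\alpha)_n(\beta)_n}{(\gamma)_n(\delta)_n},\qquad n=0,1,2,\ldots.
\end{equation}
Then
\begin{equation}\label{transfer}
T_{\alpha,\beta}(z)=\int T_{\gamma,\delta}(zr)\,dm(r),\qquad|\arg z|<\pi,
\end{equation}
and the right-hand side may be differentiated under the integral sign.
\end{lemma}

\begin{proof}
Let the operators $L$ act in the variable $r$. We claim that
\begin{equation}\label{intertwine}
\int L_{\alpha,\beta}f\,dm=\int r^{-2}L_{\gamma,\delta}f\,dm\qquad\text{whenever }f(r)=g(r^{-2}),\ g\in C^2[0,1].
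\end{equation}
For $g(x)=x^n$, this is the relation $4(\alpha+n)(\beta+n)m_n=4(\gamma+n)(\delta+n)m_{n+1}$, which follows from \eqref{moments}. Since $r\frac{d}{dr}=-2x\frac{d}{dx}$ for $x=r^{-2}$, both sides of \eqref{intertwine} are continuous linear functionals of $g\in C^2[0,1]$. Polynomials are dense in this space (approximate $g''$ uniformly and integrate twice), and the claim follows.

The claim applies to $f(r)=T_{\gamma,\delta}(zr)$ for fixed $z$. Indeed, $g(x)=T_{\gamma,\delta}(zx^{-1/2})$ is analytic in a sector about the positive axis, where by \eqref{Texp} it is a quadratic polynomial plus $\mathcal O(|x|^3)$ as $x\to0$. Cauchy's estimates then give $g\in C^2[0,1]$.

Let $U(z)$ be the integral in \eqref{transfer}. Its integrand is analytic in $z$, and it is bounded for $r\ge1$ and $z$ in any compact subset of the cut plane. Thus $U$ is analytic and may be differentiated under the integral sign. The operators $z\frac{\partial}{\partial z}$ and $r\frac{\partial}{\partial r}$ agree on functions of $zr$, so \eqref{intertwine} and the equation for $T_{\gamma,\delta}$ yield
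\[
L_{\alpha,\beta}U(z)=\int r^{-2}(zr)^2\big(1-T_{\gamma,\delta}(zr)\big)\,dm(r)=z^2(1-U(z)).
\]
Finally, $U(z)\to m_0=1$ along each ray. Hence $U$ solves \eqref{ode}, and $U=T_{\alpha,\beta}$.
\end{proof}

To find a measure with the moments \eqref{moments}, we start from beta densities. Fix $\alpha$ with $\Re(\alpha)>0$. Let $\omega_0$ be the unit mass at $r=1$, and for $\Re(\kappa)>0$ put
\[
d\omega_\kappa(r)=\frac{2}{\Gamma(\kappa)}r^{-2\alpha-1}(1-r^{-2})^{\kappa-1}\,dr .
\]
Then
\begin{equation}\label{beta}
\int r^{-2n}\,d\omega_\kappa(r)=\frac{\Gamma(\alpha+n)}{\Gamma(\alpha+n+\kappa)}.
\end{equation}
This is trivial for $\kappa=0$, and otherwise it is the beta integral in the variable $r^{-2}$.

\begin{lemma}\label{lemma3}
Let $\alpha$, $\beta$, $\gamma$ and $\delta$ have positive real parts, and let $\lambda=\gamma+\delta-\alpha-\beta$ be zero or have positive real part. Then the series
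\begin{equation}\label{measure}
m=\frac{\Gamma(\gamma)\Gamma(\delta)}{\Gamma(\alpha)\Gamma(\beta)}\sum_{k=0}^\infty\frac{(\gamma-\beta)_k(\delta-\beta)_k}{k!}\,\omega_{\lambda+k}
\end{equation}
converges in total variation, and $m$ satisfies \eqref{moments}.
\end{lemma}

\begin{proof}
For $k\ge1$, the total variation of the $k$th term of the sum is
\[
\bigg|\frac{(\gamma-\beta)_k(\delta-\beta)_k}{k!\,\Gamma(\lambda+k)}\bigg|\,B(\Re(\alpha),\Re(\lambda)+k)=\mathcal O\big(k^{\Re(\alpha-\beta)-1}\big)\,\mathcal O\big(k^{-\Re(\alpha)}\big)=\mathcal O\big(k^{-1-\Re(\beta)}\big),
\]
because $\Gamma(k+w)\sim k^w\Gamma(k)$. We may therefore integrate term by term. By \eqref{beta},
\[
m_n=\frac{\Gamma(\gamma)\Gamma(\delta)}{\Gamma(\alpha)\Gamma(\beta)}\,\Gamma(\alpha+n)\,{\bf F}(\gamma-\beta,\delta-\beta;\alpha+\lambda+n;1)
=\frac{\Gamma(\gamma)\Gamma(\delta)}{\Gamma(\alpha)\Gamma(\beta)}\frac{\Gamma(\alpha+n)\Gamma(\beta+n)}{\Gamma(\gamma+n)\Gamma(\delta+n)} .
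\]
The last step is Gauss's sum ${\bf F}(a,b;c;1)=\Gamma(c-a-b)/(\Gamma(c-a)\Gamma(c-b))$, valid for $\Re(c-a-b)>0$ \cite[eq.~15.4.20]{NIST}. Here $c-a-b=\beta+n$.
\end{proof}

We can now prove Theorem \ref{thm1}. Take $\alpha$ and $\beta$ from \eqref{alphabeta}, and let $\gamma=\frac p2$ and $\delta=\frac{p+1}{2}$, so that $\gamma+\delta-\alpha-\beta$ is the given $\lambda$. The three lemmata show that
\begin{equation}\label{mainm}
R_N^{(S)}(z,\mu,\nu)=(-1)^N\frac{a_N(-\mu,\nu)}{z^{2N}}\int\Pi_p(zr)\,dm(r),\qquad |\arg z|<\pi,
\end{equation}
with $m$ as in \eqref{measure}. It remains to write this in the form \eqref{main}. The sum in \eqref{measure} consists of the atom $\epsilon_\lambda\omega_0$ and the density
\[
2r^{-2\alpha-1}(1-r^{-2})^{\lambda-1}{\bf F}(\gamma-\beta,\delta-\beta;\lambda;1-r^{-2})
=2^\lambda\frac{(r-1)^{\lambda-1}}{r^p}\,{\bf F}\Big(\frac12+\nu,\frac12-\nu;\lambda;\frac{1-r}{2}\Big).
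\]
This equality is the case $a=\frac12-\nu$, $c=\lambda$, $w=\frac{1-r}{2}$ of the quadratic transformation \cite[eq.~15.3.32]{AS}
\[
{\bf F}(a,1-a;c;w)=(1-w)^{c-1}(1-2w)^{a-c}\,{\bf F}\Big(\frac{c-a}{2},\frac{c-a+1}{2};c;1-\frac{1}{(1-2w)^2}\Big),\qquad w\le0,
\]
both sides of which are entire in $c$. For the constant factor, we have
\begin{equation}\label{aN}
a_N(-\mu,\nu)=\frac{4^N\Gamma(\alpha)\Gamma(\beta)}{\Gamma(\alpha-N)\Gamma(\beta-N)},
\end{equation}
and the duplication formula $\Gamma(\gamma)\Gamma(\delta)=2^{1-p}\pi^{\frac12}\Gamma(p)$ gives
\[
2^\lambda\frac{\Gamma(\gamma)\Gamma(\delta)}{\Gamma(\alpha)\Gamma(\beta)}\,a_N(-\mu,\nu)=\frac{2^{\mu+\frac12}\pi^{\frac12}\Gamma(p)}{\Gamma(\alpha-N)\Gamma(\beta-N)} .
\]
Since $\epsilon_\lambda=2^\lambda\epsilon_\lambda$, the substitution $r=1+t$ turns \eqref{mainm} into \eqref{main}. The convergence is absolute because $m$ has finite total variation and $\Pi_p(zr)$ is bounded for $r\geq 1$.

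\section{Proof of the error bounds}\label{section3}

Call a function $f$ an \emph{average} of a function $g$ if $f(z)=\int g(zr)\,dm(r)$ throughout $|\arg z|<\pi$ for some probability measure $m$ on $[1,+\infty)$. In that case $|f(z)|\le\sup_{r\ge1}|g(zr)|$, and if $0<g<1$ on the positive axis, then the same is true of $f$. Since $[1,+\infty)$ is closed under multiplication, an average of an average of $g$ is an average of $g$.

The hypothesis of the following lemma is the two-variable case of the weak majorization condition in \cite[Theorem 10]{Alzer} and \cite{KP}.

\begin{lemma}\label{lemma4}
Let $\alpha$, $\beta$, $\gamma$ and $\delta$ be positive, with $\min(\alpha,\beta)\le\min(\gamma,\delta)$ and $\alpha+\beta\le\gamma+\delta$. Then $T_{\alpha,\beta}$ is an average of $T_{\gamma,\delta}$.
\end{lemma}

\begin{proof}
By symmetry, we may assume that $\beta\le\alpha$. Then every term in \eqref{measure} is non-negative, and $m_0=1$. Now apply Lemma \ref{lemma2}.
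\end{proof}

From here on, $\alpha$ and $\beta$ are given by \eqref{alphabeta}, and we put
\[
\sigma=\frac{\alpha+\beta}{2}=N+\frac{1-\mu}{2},\qquad D=1-\frac{\vartheta}{2\sigma}.
\]

\begin{lemma}\label{lemma5}
If $\Re(\sigma)>0$, then for every complex $\delta$,
\begin{equation}\label{derivative}
R_N^{(S')}(z,\mu,\nu)=(-1)^N\frac{b_N(-\mu,\nu)}{z^{2N}}DT_{\alpha,\beta}(z),\qquad DT_{\sigma,\delta}=T_{\sigma+1,\delta}.
\end{equation}
\end{lemma}

\begin{proof}
For the first formula, differentiate $z^{\mu-1}R_N^{(S)}=(-1)^Na_N(-\mu,\nu)z^{-2\sigma}T_{\alpha,\beta}$ and use $b_N(-\mu,\nu)=-2\sigma a_N(-\mu,\nu)$. For the second, apply $\vartheta-2\sigma-2$ to the differential equation for $T_{\sigma,\delta}$ and divide by $-2\sigma$. This gives $L_{\sigma+1,\delta}DT_{\sigma,\delta}=z^2(1-DT_{\sigma,\delta})$. Since $DT_{\sigma,\delta}\to1$ along each ray by \eqref{Texp}, uniqueness completes the proof.
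\end{proof}

We turn to Theorem \ref{thm2}. Let $p=2N-\mu+\lambda+\frac12$. For $(\gamma,\delta)=(\frac p2,\frac{p+1}{2})$, the two inequalities in Lemma \ref{lemma4} are precisely $\lambda\ge\frac12-|\nu|$ and $\lambda\ge0$, and the first of them forces $p>0$. So $T_{\alpha,\beta}$ is an average of $\Pi_p$, and \eqref{real1} follows from \eqref{family}.

By the same lemma, $T_{\alpha,\beta}$ is an average of $T_{\sigma,\sigma}$. The operator $D$ commutes with dilations, so $DT_{\alpha,\beta}$ is an average of $DT_{\sigma,\sigma}=T_{\sigma+1,\sigma}$. By Lemma \ref{lemma4} once more, this function is an average of $T_{\sigma+\frac14,\sigma+\frac34}=\Pi_{2N-\mu+\frac32}$. Now \eqref{real2} follows from \eqref{derivative}. The assertion for $z>0$ follows as well, because \eqref{terminantint} shows that terminants of positive order take values in $(0,1)$ on the positive axis.

For Theorem \ref{thm3}, let $m$ be the image of the complex measure $u^{\alpha-1}(1-u)^{\beta-1}du/B(\alpha,\beta)$ on $(0,1)$ under the map $r=(4u(1-u))^{-1/2}\ge1$. Its total variation is at most $B(\Re(\alpha),\Re(\beta))/|B(\alpha,\beta)|$, and
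\[
m_n=\frac{4^nB(\alpha+n,\beta+n)}{B(\alpha,\beta)}=\frac{(\alpha)_n(\beta)_n}{(\sigma)_n(\sigma+\frac12)_n}.
\]
Since $T_{\sigma,\sigma+\frac12}=\Pi_{2\sigma}$ and $T_{\sigma+1,\sigma+\frac12}=\Pi_{2\sigma+1}$, Lemmata \ref{lemma2} and \ref{lemma5} give
\begin{equation}\label{half}
D^jT_{\alpha,\beta}(z)=\int\Pi_{2\sigma+j}(zr)\,dm(r),\qquad j=0,1.
\end{equation}
Estimating these integrals by the total variation of $m$ yields \eqref{complex1} and \eqref{complex2}.

To compare with the constants in \cite[Theorem 1.6]{Nemes}, apply \eqref{aN} to $(\mu,\nu)$ and to $(\Re(\mu),\Re(\nu))$. This gives
\begin{equation}\label{constants}
\begin{split}
&\frac{B(\Re(\alpha),\Re(\beta))}{|B(\alpha,\beta)|}|a_N(-\mu,\nu)|\\
&\qquad=\bigg|\frac{\Gamma(\Re(\alpha)-N)\Gamma(\Re(\beta)-N)}{\Gamma(\alpha-N)\Gamma(\beta-N)}\frac{\Gamma(2N-\mu+1)}{\Gamma(2N-\Re(\mu)+1)}\bigg|\,|a_N(-\Re(\mu),\Re(\nu))|,
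\end{split}
\end{equation}
where the right-hand side is read as a limit if necessary. Multiplication by $|2N-\mu+1|$ gives the same identity with $b_N$ in place of $a_N$ and with the arguments of the last two gamma functions increased by $1$. The bounds are therefore identical to those of \cite{Nemes}.

\section{Discussion}\label{section4}

The proof in \cite{Nemes} starts from a Stieltjes transform of $K_\nu$, which is derived in \cite{Nemes1} from tabulated integrals, and inserts a tabulated Laplace integral for $K_\nu$. It needs growth estimates for the hypergeometric kernel, analytic continuation from the right half-plane, and a separate limiting argument for $\lambda=0$. The bounds then require two positivity lemmata from \cite{Nemes2} and three integral formulae for the coefficients $a_N$ and $b_N$.

None of these steps occurs above. The argument runs on the whole cut plane from the start, and the extra term for $\lambda=0$ is the first term of \eqref{measure}. Positivity is visible in the coefficients of that series, and the integral formulae for $a_N$ and $b_N$ are replaced by $m_0=1$. The quadratic transformation serves only to write the density as it appears in \eqref{main}, so the bounds do not depend on it. Theorem \ref{thm3} does not need Gauss's sum either.

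The Stieltjes transforms can in turn be recovered from \eqref{half}. Put $u=1/(1+e^{-2v})$, so that $r=\cosh v$, insert \eqref{terminantint}, and use $2K_\nu(t)=\int_{-\infty}^{+\infty}e^{\nu v-t\cosh v}dv$ \cite[eq.~10.32.9]{NIST}. The double integral converges absolutely for $|\arg z|<\frac\pi2$, since $|\Re(\nu)|<2\Re(\sigma)$, and we obtain
\[
D^jT_{\alpha,\beta}(z)=\frac{(-1)^j\,2^{2-2\sigma}}{B(\alpha,\beta)\Gamma(2\sigma+j)}\int_0^{+\infty}\frac{t^{2N-\mu+j}K_\nu^{(j)}(t)}{1+(t/z)^2}\,dt,\qquad j=0,1.
\]
By \eqref{family} and \eqref{derivative}, these are the formula of \cite{Nemes1} and its analogue for the derivative \cite[Theorem 1.3]{Nemes}. They are the starting point for the re-expansions in \cite[Theorems 1.7 and 1.8]{Nemes}, whose proofs we have not tried to shorten.

Finally, the moments explain why positivity requires $\lambda\ge\frac12-|\nu|$. Let $\mu$ be real, $0\le\nu<\frac12$ and $0<\lambda<\frac12-\nu$, and take $N$ so large that $p>0$. Then $\gamma=\frac p2<\beta\le\alpha$. The proof of Lemma \ref{lemma3}, including the estimate of the total variation, applies to $r^{-2n}dm(r)$ for every real $n>-\beta$. At $n=-\gamma$ it gives $\int r^{p}\,dm(r)=0$, whereas $\int dm=1$. Hence the kernel in \eqref{main} takes both signs, as was observed numerically in \cite[\S3]{Nemes}.

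\end{document}
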